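\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\BB{\mathcal{B}}
\def\PP{\mathcal{P}}
\def\II{\mathbf{I}}
\def\mm{\mathfrak{m}}
\def\uu{\mathfrak{u}}
\def\kk{\mathfrak{k}}
\def\pp{\mathfrak{p}}
\def\dd{\mathfrak{d}}
\def\ff{\mathfrak{f}}
\def\tr{^{\mathsf{T}}}
\allowdisplaybreaks

\title{On logarithmic integrals of level two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the integrals over $(0,1)$ of products of powers of $\log t$, $\log(1-t)$ and $\log(1+t)$ against $dt/t$ or $dt/(1\pm t)$. We prove that their motivic versions generate a polynomial algebra, and we find the number of generators in every weight. For the measure $dt/t$ we also determine all linear relations modulo products and single zeta values, and list all the motivic integrals which are polynomials in $\log 2$ and single zeta values.
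\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the family of integrals
\begin{equation}\label{def}
I_s(i,j,l)=\int_0^1\log^i t\,\log^j(1-t)\,\log^l(1+t)\,\frac{dt}{t-s}\qquad(s=0,1,-1),
\end{equation}
where $i,j,l\ge0$. For convergence we assume $j+l\ge1$ if $s=0$, and $i\ge1$ if $s=1$. We call \eqref{def} a \emph{logarithmic integral} of weight $n=i+j+l+1$. It has level two, in the sense that it is a $\Q$-linear combination of alternating multiple zeta values of weight $n$. We abbreviate $I_0$ to $I$. By Euler's integral formula, these numbers describe the expansion of the Gauss hypergeometric function at $-1$ in its three parameters:
\begin{equation}\label{euler}
1+a\sum_{i,j,l}I(i,j,l)\frac{a^ib^jc^l}{i!\,j!\,l!}
=\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma(1+a+b)}\,F(a,-c;1+a+b;-1).
\end{equation}

At $c=0$ only the gamma factors remain, so that $I(i,j,0)$ is always a polynomial in Riemann zeta values. The situation changes when $\log(1+t)$ is present. Already $I(0,0,3)$ involves $\mathrm{Li}_4(1/2)$, and further constants appear as the weight grows. This raises two questions. How many new constants are needed in weight $n$? And which of the integrals have a closed form in terms of $\log2$ and zeta values?

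The case $j=0$ is that of the Nielsen polylogarithms at $-1$, whose relations were studied by Nielsen and K\"olbig (see \cite{Ko}). For the whole family, Au \cite{Au} found systematic ways of producing linear relations, and deduced many evaluations from them. To our knowledge, neither question has been answered for general weight.

We answer both questions for the motivic versions of the integrals, the second one for $s=0$. The number of new constants is $\lfloor n^2/16\rfloor$ for even $n$ and $1+(n-1)(n-3)/8$ for odd $n$, not counting $\pi^2$ (Theorem~\ref{Th-alg}). Outside three classical families, exactly two of the integrals $I(i,j,l)$ have a closed form (Theorem~\ref{Th-closed}). All relations and upper bounds obtained here hold unconditionally for the real numbers \eqref{def}. The independence statements are proved for motivic periods only. For the real numbers they would follow from the period conjecture.

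Ihara \cite{Ih} showed that the Galois action on the metabelian fundamental group of the line minus three points is governed by an analogue of the beta function. For more points, Brown and Dupont \cite{BD} showed that the motivic Galois group acts on generating series such as \eqref{euler} through matrices of power series. Our task is to find the exact image of this representation for the points $0,\pm1,\infty$. We state the results in \S\ref{sec-space} and \S\ref{sec-rel} and prove them in \S\ref{sec-proof}. In \S\ref{sec-special} and \S\ref{sec-low} we treat two subfamilies and the low weights.

\section{The algebra of logarithmic integrals}\label{sec-space}

Put $\omega_s=dt/(t-s)$ for $s=0,\pm1$. Let $\HH=\bigoplus_{n\ge0}\HH_n$ be the algebra of motivic alternating multiple zeta values (\cite{De,Gl}). It is spanned by the shuffle regularized motivic iterated integrals $I^\mm(\omega_{s_1}\cdots\omega_{s_n})$ from $0$ to $1$, where $\omega_{s_1}$ is integrated first. The period homomorphism $\HH\to\mathbb{R}$ sends each of them to the corresponding real number. Define
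\begin{equation}\label{motdef}
I_s^\mm(i,j,l)=i!\,j!\,l!\sum_{\eta}I^\mm(\eta\,\omega_s),
\end{equation}
where $\eta$ runs over the words containing $\omega_0,\omega_1,\omega_{-1}$ exactly $i,j,l$ times. By the shuffle product formula, the period of \eqref{motdef} is \eqref{def}.

Let $\BB\subset\HH$ be the $\Q$-algebra generated by the convergent integrals \eqref{motdef}. It contains $\zeta^\mm(2)=-I^\mm(0,1,0)$. With $\HH_+=\bigoplus_{n>0}\HH_n$, set
\[
\LL=\bigoplus_{n\ge1}\LL_n=\HH_+\big/\bigl(\HH_+^2+\Q\,\zeta^\mm(2)\bigr),
\qquad
d_n=\begin{cases}\lfloor n^2/16\rfloor&(n\text{ even}),\\[2pt] 1+(n-1)(n-3)/8&(n\text{ odd}).\end{cases}
\]

\begin{theorem}\label{Th-alg}
1) The motivic logarithmic integrals of weight $n$ span a subspace of dimension $d_n$ in $\LL_n$. For $n\ge2$, it is spanned by those with $s=0$.

2) In each weight $n$, choose $d_n$ of these integrals which are linearly independent in $\LL_n$. Then $\BB$ is the polynomial algebra freely generated by the chosen integrals and $\zeta^\mm(2)$.
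\end{theorem}

Taking periods, we see that every real integral \eqref{def} is a polynomial over $\Q$ in $\pi^2$ and the chosen integrals. The table below compares $d_n$ with the dimension of $\LL_n$, which is known from \cite{De} and grows exponentially.
\vspace{7pt}

\begin{center}
\begin{tabular}{|c|r|r|r|r|r|r|r|r|r|r|r|r|r|}\hline
$n$&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
$d_n$&1&0&1&1&2&2&4&4&7&6&11&9&16\\ \hline
$\dim\LL_n$&1&0&1&1&2&2&4&5&8&11&18&25&40\\ \hline
\end{tabular}
\end{center}
\vspace{7pt}

\section{Relations among logarithmic integrals}\label{sec-rel}

For $n\ge2$, we call an element of $\HH_n$ \emph{reducible} if it lies in $\HH_+^2+\Q\,\zeta^\mm(n)$. We say that it has a \emph{closed form} if it lies in $\Q[\log^\mm2,\zeta^\mm(2),\zeta^\mm(3),\ldots]$. The second property implies the first.

\subsection{Linear relations}
Consider the generating series
\[
\II=\sum_{n\ge2}\II_n,\qquad \II_n=\sum_{i+j+l=n-1}I^\mm(i,j,l)\,\frac{a^ib^jc^l}{i!\,j!\,l!},
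\]
in which the regularized values $I^\mm(i,0,0)$ are zero. Put
\[
W=(a+b)^2-(a+c)^2=(b-c)(2a+b+c),
\]
\[
R=\Q\bigl[(b+c)^2,\ (a+b)^2+(a+c)^2,\ W^2\bigr],
\]
and let $R_k$ be the part of $R$ of degree $k$ in $a,b,c$. Define
\[
\PP_n=\begin{cases}cW\,R_{n-4}&(n\text{ even}),\\[2pt]
c(b+c)W\,R_{n-5}+c(2a+3b+c)W^2\,R_{n-7}&(n\text{ odd}).\end{cases}
\]

\begin{theorem}\label{Th-lin}
Let $n\ge2$, and let $\varphi$ be a $\Q$-linear form on the homogeneous polynomials of degree $n-1$ in $a,b,c$. Then $\varphi(\II_n)$ is reducible if and only if $\varphi$ vanishes on $\PP_n$.
\end{theorem}

\subsection{Closed forms}
For a single integral, both properties can be decided explicitly.

\begin{theorem}\label{Th-closed}
Let $j+l\ge1$ and $n=i+j+l+1$.

1) The integral $I^\mm(i,j,l)$ has a closed form if and only if one of the following holds:
\begin{itemize}
\item[(i)] $l=0$;
\item[(ii)] $(j,l)=(0,1)$;
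\item[(iii)] $j+l=2$ and $n$ is odd;
\item[(iv)] $(i,j,l)=(0,1,2)$ or $(1,1,2)$.
\end{itemize}

2) It is reducible if and only if one of (i)--(iv) holds, or $n$ is even and $l=j+1$.
\end{theorem}

\begin{example}
The real integrals in (i)--(iii) are classical. Those in (iv) have the known values
\[
I(0,1,2)=-\frac{\pi^4}{240},\qquad I(1,1,2)=\frac{7\pi^2}{48}\zeta(3)-\frac{25}{16}\zeta(5).
\]
The new assertion in 1) is that the list stops here.
\end{example}

\section{Proofs of the theorems}\label{sec-proof}

\subsection{The Galois action}
Let $\Sigma=\{0,1,-1,\infty\}$. Let $V$ be the $\Q$-vector space generated by $e_s$ $(s\in\Sigma)$ with the relation $\sum_se_s=0$, and let $\ff\subset T(V)$ be the free Lie algebra on $V$. Put
\[
Z=\sum_{n\ge0}\ \sum_{s_1,\ldots,s_n\in\{0,\pm1\}}I^\mm(\omega_{s_1}\cdots\omega_{s_n})\,e_{s_1}\cdots e_{s_n}.
\]
Let $U$ be the prounipotent radical of the de Rham Galois group of mixed Tate motives over $\mathbb{Z}[1/2]$, and let $\uu=\bigoplus_{n\ge1}\uu_n$ be its graded Lie algebra. We use the following results of Deligne and Goncharov \cite[\S\S2--6]{DG} and Deligne \cite{De}; see also \cite{Gl}.

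\begin{itemize}
\item[(A)] The Lie algebra $\uu$ is free on elements $\sigma_1,\sigma_3,\sigma_5,\ldots$, one in each odd weight. As a graded algebra with $U$-action, $\HH$ is isomorphic to $\mathcal{O}(U)\otimes\Q[\zeta^\mm(2)]$. Thus $\uu_n$ acts by derivations lowering the weight by $n$, and is dual to $\LL_n$. The elements $\log^\mm2$ and $\zeta^\mm(n)$ are killed by $[\uu,\uu]$. We have $\sigma_1\log^\mm2=1$ after normalization, and $\sigma_n\zeta^\mm(n)\ne0$ for odd $n\ge3$. Moreover $\mathrm{Li}_n^\mm(-1)=(2^{1-n}-1)\zeta^\mm(n)$.

\item[(B)] Take unit tangent vectors at the points of $\Sigma$ as base points. All path spaces of the de Rham fundamental groupoid of $\mathbb{P}^1\setminus\Sigma$ are canonically the prounipotent group $\exp\ff$. The group $U$ acts on this groupoid, compatibly with the grading, and fixes $e_s$ in the Lie algebra of loops at $s$. The series $Z$ is an $\HH$-valued path from $0$ to $1$, and the action on its coefficients is induced by the action on such paths.

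\item[(C)] The action is functorial for automorphisms of $\mathbb{P}^1\setminus\Sigma$. Rescaling a tangent vector at $s$ by $\pm2^k$ changes the path spaces by the Kummer torsor of $2^k$ in the direction $e_s$.
\end{itemize}

By (A), for any graded ideal $\kk\subset\uu$ the algebra of invariants
\begin{equation}\label{inv}
\HH^{\kk}\cong\mathcal{O}(U/\exp\kk)\otimes\Q[\zeta^\mm(2)]
\end{equation}
is a polynomial algebra, with $\dim\uu_n/\kk_n$ generators in weight $n$ besides $\zeta^\mm(2)$. In particular, an element of $\HH_n$ has a closed form if and only if it is killed by $[\uu,\uu]$. It is reducible if and only if it is killed by $[\uu,\uu]_n$.

Let $\sigma\in\uu_n$, and let $\psi_s\in\ff_n$ be the derivative along $\sigma$ of the canonical path $1$ from $0$ to $s$. Then $\psi_0=0$, and the derivative of the canonical path from $s$ to $s'$ is $\psi_{s'}-\psi_s$. By (B), $\sigma$ acts on the Lie algebra of loops at $0$ by a derivation $D_\sigma$, and
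\begin{equation}\label{action}
D_\sigma e_s=[\psi_s,e_s],\qquad \sum_{s\in\Sigma}[\psi_s,e_s]=0,\qquad \sigma Z=D_\sigma Z+Z\psi_1 .
\end{equation}
The second equation comes from $\sum_se_s=0$. For $\sigma=\sigma_1$, the integrals of weight one give $\psi_1=e_{-1}$, $\psi_{-1}=e_1$ and $\psi_\infty=0$.

\subsection{A representation of rank two}
We identify $V$ with the space $\Q^3$ of column vectors by
\[
e_1=(1,1,1),\quad e_{-1}=(1,-1,-1),\quad e_0=(-1,1,-1),\quad e_\infty=(-1,-1,1),
\]
so that $e_s\cdot e_{s'}=4\delta_{ss'}-1$. Let $S=\mathrm{Sym}(V)=\Q[x_1,x_2,x_3]$ and $x=(x_1,x_2,x_3)$. Write $\bar f$ for the image in $S$ of $f\in T(V)$, and put $a_s=\bar e_s=e_s\cdot x$. We take $(a,b,c)=(a_0,a_1,a_{-1})$, that is,
\[
2x_1=b+c,\qquad 2x_2=a+b,\qquad 2x_3=-(a+c).
\]
With $y_k=x_k^2$ and $w=y_2-y_3$, we then have $W=4w$ and $R=\Q[y_1,\,y_2+y_3,\,w^2]$. This is the ring of polynomials in $y_1,y_2,y_3$ symmetric in $y_2,y_3$.

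Define a linear map $d:T(V)\to S^3$ by $d1=0$ and $d(v_1\cdots v_n)=\bar v_1\cdots\bar v_{n-1}\,v_n$ for $v_k\in V$. By \eqref{motdef},
\begin{equation}\label{Inu}
\II=\nu\cdot dZ,\qquad \nu=\tfrac14(e_0-e_\infty)=\tfrac12(0,1,-1).
\end{equation}
We have $d[f,g]=\bar f\,dg-\bar g\,df$ for $f,g\in\ff$. Hence $d$ maps $[\ff,\ff]$ into the module $M=\{m\in S^3\mid x\cdot m=0\}$, which is generated by
\[
L_1=(0,-x_3,x_2),\qquad L_2=(x_3,0,-x_1),\qquad L_3=(-x_2,x_1,0).
\]
These satisfy $x_1L_1+x_2L_2+x_3L_3=0$, and any two of them span $M$ over the fraction field of $S$.

Let $\tilde\rho(\sigma):S^3\to M$ be the $S$-linear map with $v\mapsto d(D_\sigma v)$ for $v\in V$. Since $\overline{D_\sigma v}=0$, we have $d\circ D_\sigma=\tilde\rho(\sigma)\circ d$. As $d$ is surjective, $\tilde\rho$ is a representation of $\uu$. We denote its restriction to $M$ by $\rho$. From \eqref{action} we get
\begin{equation}\label{sigmadZ}
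\sigma(dZ)=\tilde\rho(\sigma)\,dZ+\bar Z\,d\psi_1 .
\end{equation}

For $\sigma\in\uu_n$ with $n\ge2$, introduce the $3\times3$ matrices
\[
E(\sigma)=\sum_{s\in\Sigma}e_s\,(d\psi_s)\tr,\qquad
G=\frac14\sum_{s\in\Sigma}a_s\,e_se_s\tr=\begin{pmatrix}0&x_3&x_2\\x_3&0&x_1\\x_2&x_1&0\end{pmatrix}.
\]

\begin{lemma}\label{Lem-E}
Let $n\ge2$, $\sigma\in\uu_n$ and $E=E(\sigma)$. Then
\[
E\tr x=0,\qquad E\tr(e_s-e_0)=4\,d\psi_s,\qquad \rho(\sigma)=-\tfrac14E\tr G|_M,\qquad \sigma\II_n=\lambda\tr E\nu,
\]
where $\lambda=\frac12(1,0,1)$. Moreover, any matrix $E$ over $S$ with $E\tr x=0$ is determined by the restriction of $E\tr G$ to $M$.
\end{lemma}

\begin{proof}
Since $\bar\psi_s=0$, we have $\tilde\rho(\sigma)e_s=-a_s\,d\psi_s$. Summing over $s$ gives the first formula. The second follows from $e_s\cdot e_{s'}=4\delta_{ss'}-1$ and $\psi_0=0$. Next, $Ge_s=a_se_s-x$. Therefore any $E$ with $E\tr x=0$ satisfies
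\[
E\tr G(ae_s-a_se_0)=aa_s\,E\tr(e_s-e_0).
\]
The vectors $ae_s-a_se_0$ span $M$ over the fraction field, and $\rho(\sigma)$ sends them to $-aa_s\,d\psi_s$. This proves the third formula. It also proves the last assertion, because the $e_s-e_0$ span $V$. Finally, $\sigma\II_n=\nu\cdot d\psi_1$ by \eqref{Inu} and \eqref{sigmadZ}, and $e_1-e_0=4\lambda$.
\end{proof}

Put $P_k=L_kL_k\tr$ for $k=1,2,3$. Let $P_0$ be the antisymmetric matrix with columns $L_1,L_2,L_3$.

\begin{lemma}\label{Lem-shape}
For odd $n\ge3$ there are homogeneous $\alpha,\beta,\gamma\in R$ such that
\[
E(\sigma_n)=\alpha P_1+\beta(P_2+P_3)+\gamma w(P_2-P_3).
\]
Modulo the ideal $(y_1,w^2)$ of $R$, the element $\alpha$ is a nonzero multiple of $(y_2+y_3)^{(n-3)/2}$.
\end{lemma}

\begin{proof}
Following Drinfeld \cite{Dr}, consider $\Theta=\sum_se_s\psi_s\in V^{\otimes(n+1)}$, which equals $\sum_s\psi_se_s$ by \eqref{action}. The matrix $E=E(\sigma_n)$ is the image of $\Theta$ under
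\[
v_0v_1\cdots v_n\mapsto\bar v_1\cdots\bar v_{n-1}\,v_0v_n\tr .
\]
Reversal of words fixes Lie elements of odd degree, and hence fixes $\Theta$. So $E$ is symmetric.

The tensor $\Theta$ does not change if one element is added to all the $\psi_s$, and a change of tangent vectors has no effect in weight $n\ge2$. By (C), $\Theta$ is therefore invariant under the automorphisms of $\mathbb{P}^1\setminus\Sigma$. We use
\[
t\mapsto-\frac1t,\qquad t\mapsto\frac{1-t}{1+t},\qquad t\mapsto\frac1t,
\]
the second being the involution from which Kaneko and Tsumura \cite{KT} derive their duality. The first two act on $V$ as $\mathrm{diag}(1,-1,-1)$ and $\mathrm{diag}(-1,1,-1)$. The third exchanges the last two coordinates.

Since $\Theta$ has even degree, it is invariant under all sign changes of the coordinates. Thus $E_{ij}=-x_ix_jh_k$ with $h_k\in\Q[y_1,y_2,y_3]$, for $\{i,j,k\}=\{1,2,3\}$. The matrix $E-\sum_kh_kP_k$ is diagonal and kills $x$, so it is zero. By the third symmetry, exchanging $y_2$ and $y_3$ fixes $h_1$ and exchanges $h_2$ and $h_3$. This gives the stated form, with $\alpha=h_1$ of degree $n-3$.

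Now restrict to the line $x_1=0$, $x_3=-x_2$, on which $b=c=0$ and $a=2x_2$. Let $\mu=\frac14(e_1-e_{-1})=\frac12(0,1,1)$. On this line $\mu\cdot L_2=\mu\cdot L_3=0$, and so
\[
\tfrac12\alpha x_2^2=\lambda\tr E\mu=\mu\cdot d\psi_1=a^{n-1}\,\sigma_nI^\mm\bigl(\omega_0^{n-1}(\omega_1-\omega_{-1})\bigr).
\]
The last iterated integral is $\pm(\zeta^\mm(n)-\mathrm{Li}^\mm_n(-1))=\pm(2-2^{1-n})\zeta^\mm(n)$. By (A), $\alpha$ does not vanish on the line. Since $y_1$ and $w$ vanish there and $R/(y_1,w^2)=\Q[y_2+y_3]$, the lemma follows.
\end{proof}

\subsection{The image of the commutator subalgebra}
For $m=(m_1,m_2,m_3)\in M$, put
\[
A_1m=m_3L_3-m_2L_2,\qquad A_2m=m_1L_1-m_3L_3,\qquad A_3m=m_2L_2-m_1L_1 .
\]
Then $A_1+A_2+A_3=0$, and for $\{i,j,k\}=\{1,2,3\}$ we have
\begin{equation}\label{table}
A_iL_j=-x_iL_k,\qquad A_iL_i=x_jL_k+x_kL_j .
\end{equation}
In particular $A_i^2=y_i$. Set
\[
A=A_1,\qquad B=A_2-A_3,\qquad K=[A_1,A_2]=[A_2,A_3]=[A_3,A_1].
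\]
It follows that
\begin{equation}\label{cliff}
A^2=y_1,\quad B^2=2y_2+2y_3-y_1,\quad AB+BA=-2w,\quad [A,B]=2K .
\end{equation}
Hence $K=AB+w$, and $K$ anticommutes with $A$ and $B$.

\begin{lemma}\label{Lem-op}
As operators on $M$, we have $\rho(\sigma_1)=x_1+A$ and
\begin{gather}
P_1G=-x_1x_2x_3+\tfrac12(y_2+y_3)A+\tfrac12wB,\label{op1}\\
(P_2+P_3)G=-2x_1x_2x_3+(y_1-y_2-y_3)A,\label{op2}\\
(P_2-P_3)G=wA+y_1B=AK,\label{op3}\\
(P_2+P_3-2P_1)G=BK,\qquad P_0G=K.\label{op4}
\end{gather}
\end{lemma}

\begin{proof}
The map $\tilde\rho(\sigma_1)$ kills $e_0$ and sends $e_{\pm1}$ to $\pm(ce_1-be_{-1})=\pm2(L_3-L_2)$. So it is $m\mapsto(m_2+m_3)(L_3-L_2)$, which agrees with $x_1+A$ on $L_2$ and $L_3$.

Next, $GL_1=(y_2-y_3,\ x_1x_2,\ -x_1x_3)$. By \eqref{table},
\[
P_0GL_1=(y_2-y_3)L_1+x_1x_2L_2-x_1x_3L_3=[A_2,A_3]L_1,
\]
and cyclic symmetry gives $P_0G=K$. We also obtain
\[
P_1GL_1=-2x_1x_2x_3L_1,\qquad P_1GL_2=x_3(y_1+y_2-y_3)L_1 .
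\]
Using \eqref{table} and $\sum_kx_kL_k=0$, we find the same values for the right-hand side of
\[
P_1G=-x_1x_2x_3-y_3A_2-y_2A_3 .
\]
Substitute $A_2=(B-A)/2$ and $A_3=-(A+B)/2$ in this identity and in its cyclic permutations. This gives the expressions linear in $A,B$ in \eqref{op1}--\eqref{op3}, and also $(P_2+P_3-2P_1)G=-(2y_2+2y_3-y_1)A-wB$. The expressions $AK$ and $BK$ then follow from $K=AB+w$ and \eqref{cliff}.
\end{proof}

\begin{prop}\label{Prop-image}
We have
\begin{equation}\label{image}
\rho([\uu,\uu])=R\,wK+R\,wAK+R\,w^2BK .
\end{equation}
Consequently, as $\sigma$ runs over $[\uu,\uu]_n$, the matrix $E(\sigma)$ runs over
\begin{equation}\label{imageE}
\begin{cases}R_{n-4}\,wP_0&(n\text{ even}),\\[2pt]
R_{n-5}\,w(P_2-P_3)+R_{n-7}\,w^2(P_2+P_3-2P_1)&(n\text{ odd}).\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Let $\pp=RA+R\,wB$, and let $\dd=R\,wK+\pp\,wK$ be the right-hand side of \eqref{image}. By \eqref{cliff}, we have $[\pp,\pp]\subset R\,wK$ and $[\pp,R\,wK]=\pp\,wK\subset\pp$. Hence $S+\pp+R\,wK$ is a Lie algebra whose commutators lie in $\dd$.

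By Lemmas \ref{Lem-E}--\ref{Lem-op}, each $\rho(\sigma_n)$ is the sum of a scalar and an element
\[
X_n=f_nA+g_nwB\in\pp,
\]
where $X_1=A$, and $g_n=-\alpha/8-\gamma y_1/4$ for $n\ge3$. This proves $\rho([\uu,\uu])\subset\dd$. By Lemma~\ref{Lem-shape}, the elements $g_3,g_5,\ldots$ form a $\Q$-basis of $R/(y_1,w^2)$, and $g_3$ is a nonzero constant.

For the reverse inclusion we use the fact that double brackets in $\mathfrak{sl}_2$ give multiplication by traces, as in Pink's work \cite{Pi}. Let
\[
R'=\{r\in R\mid rwK\in\rho([\uu,\uu])\}.
\]
Since $[X_1,X_n]=2g_nwK$, this space contains every $g_n$. For $X,Y\in\pp$ we have
\[
[Y,[X,rwK]]=2(XY+YX)\,rwK .
\]
Taking $X=X_1$ and $Y=X_1$ or $X_3$, we see that $R'$ is stable under multiplication by $y_1$ and by $h=f_3y_1-g_3w^2$. These two homogeneous elements generate the ideal $(y_1,w^2)$. So every homogeneous $r\in R$ can be written as $\kappa g_n+y_1r_1+hr_2$, with $\kappa\in\Q$ and with $r_1,r_2\in R$ of lower degree. By induction on the degree, $R'=R$. Finally,
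\[
[X_1,rwK]=2r\,wAK,\qquad [X_3,rwK]=2rf_3\,wAK+2rg_3\,w^2BK
\]
give the other two summands of $\dd$. The description \eqref{imageE} follows from \eqref{op3}, \eqref{op4} and Lemma~\ref{Lem-E}.
\end{proof}

\subsection{Proofs of Theorems \ref{Th-alg} and \ref{Th-lin}}
For $k=1,2,3$, the values of $2\lambda\cdot L_k$ are $x_2,\ x_3-x_1,\ -x_2$, and those of $2\nu\cdot L_k$ are $-(x_2+x_3),\ x_1,\ x_1$. Therefore
\begin{gather}
4\lambda\tr P_0\nu=-c,\qquad 8\lambda\tr(P_2-P_3)\nu=-c(b+c),\label{lamnu}\\
8\lambda\tr(P_2+P_3-2P_1)\nu=-c(2a+3b+c).\notag
\end{gather}
Together with Lemma~\ref{Lem-E} and \eqref{imageE}, this shows that
\begin{equation}\label{PP}
\{\sigma\II_n\mid\sigma\in[\uu,\uu]_n\}=\PP_n .
\end{equation}
Since $\varphi(\II_n)$ is reducible exactly when it is killed by $[\uu,\uu]_n$, Theorem~\ref{Th-lin} follows.

For odd $n$, the sum defining $\PP_n$ is direct. Indeed, suppose that $(b+c)r_1+(2a+3b+c)Wr_2=0$ with $r_1,r_2\in R$. The substitution $a\mapsto-a-b-c$ fixes $R$ and changes the sign of $W$. Subtracting the transformed equation gives $4bWr_2=0$, so $r_1=r_2=0$. Thus, for $\sigma\in[\uu,\uu]_n$ and either parity of $n$, the equation $\sigma\II_n=0$ implies $E(\sigma)=0$.

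Let $\kk=\ker\rho$. This is a graded ideal with $\kk_1=0$. For $n\ge2$ and $\sigma\in\uu_n$, we claim that the following are equivalent:
\[
\text{(a) }\sigma\in\kk;\qquad\text{(b) $\sigma$ kills }\BB;\qquad\text{(c) }\sigma\II_n=0 .
\]
If (a) holds, Lemma~\ref{Lem-E} shows that all $d\psi_s$ vanish. Then $\tilde\rho(\sigma)=0$, and $\sigma(dZ)=0$ by \eqref{sigmadZ}. The integrals \eqref{motdef} are multiples of the coefficients of $dZ$, so (b) holds. Clearly (b) implies (c). If (c) holds, then $\sigma$ kills $I^\mm(n-2,1,0)=(-1)^{n-1}(n-2)!\,\zeta^\mm(n)$, so that $\sigma\in[\uu,\uu]_n$. By the preceding paragraph $E(\sigma)=0$, which gives (a).

Consequently the integrals of weight $n\ge2$ span the annihilator of $\kk_n$ in $\LL_n$, and so do those with $s=0$. This annihilator has dimension $\dim\PP_n$ for even $n$, and $1+\dim\PP_n$ for odd $n$. The ring $R$ has free generators of degrees $2,2,4$, whence $\dim R_k=\lfloor(k+4)^2/16\rfloor$ for even $k\ge-4$. So the dimension is $d_n$ in both cases. In weight one the only integral is $\log^\mm2$. This proves Theorem~\ref{Th-alg}~1).

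By \eqref{inv}, $\HH^\kk$ is a polynomial algebra with $d_n$ generators in weight $n$ besides $\zeta^\mm(2)$, and it contains $\BB$ by (b). The chosen integrals and $\zeta^\mm(2)$ are linearly independent modulo products in $\HH$, hence also in $\HH^\kk$, and their number is right in each weight. They therefore generate $\HH^\kk$ freely, and $\BB=\HH^\kk$. \qed

\subsection{Proof of Theorem \ref{Th-closed}}
We begin with 2). By Theorem~\ref{Th-lin}, $I^\mm(i,j,l)$ is reducible if and only if the monomial $a^ib^jc^l$ occurs in no element of $\PP_n$. This is so when $l=0$. It is also so when $n$ is odd and $j+l\le2$, since $\PP_n$ then vanishes to order three along $b=c=0$. We exclude these cases, put $k=l-1$, and look for $a^ib^jc^k$ in $c^{-1}\PP_n$. The polynomials
\[
u_{p,q}=\bigl((a+b)^{2p}-(a+c)^{2p}\bigr)(b+c)^q\qquad(p\ge1,\ q\ge0)
\]
belong to $c^{-1}\PP_{2p+q+2}$. We shall use the elementary fact that
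\begin{equation}\label{binom}
\text{$b^jc^k$ has coefficient }\ \frac{j-k}{j+k}\binom{j+k}{j}\ \text{ in }(b-c)(b+c)^{j+k-1}.
\end{equation}

Suppose that $j\ne k$. Let $2p$ be the least even integer greater than $i$, and let $q=n-2-2p$. Then $q\ge0$ unless $i$ is even and $j+k=1$, which has been excluded. The coefficient of $a^i$ in $u_{p,q}$ is a nonzero multiple of $(b-c)(b+c)^{j+k-1}$. By \eqref{binom}, the integral is not reducible.

Suppose that $j=k$. The elements of $WR$ and $(b+c)WR$ are antisymmetric in $b,c$, so they do not contain $a^ib^jc^j$. Hence the integral is reducible if $n$ is even, and also if $n=5$, which is the case $(1,1,2)$. There remains the case of odd $n\ge7$, in which $i$ is odd and $j\ge1$. Consider $(2a+3b+c)W^2r$ with
\[
r=\begin{cases}\bigl((a+b)^2+(a+c)^2\bigr)^{(i-3)/2}(b+c)^{2j-2}&(i\ge3),\\ (b+c)^{2j-4}&(i=1).\end{cases}
\]
In both cases the coefficient of $a^i$, symmetrized in $b,c$, is a nonzero multiple of $(b-c)^2(b+c)^{2j-2}$. In this polynomial $b^jc^j$ has coefficient $-\frac2j\binom{2j-2}{j-1}\ne0$. This proves 2).

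To prove 1), we must decide which of the reducible integrals are killed by the whole of $[\uu,\uu]$. Let $\sigma\in[\uu,\uu]_k$. We have $\bar Z=\exp(c\log^\mm2)$, and the series $m=a\,dZ-(\bar Z-1)e_0$ satisfies $x\cdot m=0$. As $\tilde\rho(\sigma)e_0=0$, formula \eqref{sigmadZ} gives
\begin{equation}\label{full}
\sigma\II=\bar Z\cdot\sigma\II_k+a^{-1}\,\nu\cdot\rho(\sigma)m .
\end{equation}
From $K=P_0G$ and $bc=y_1-(x_2+x_3)^2$, we compute
\begin{equation}\label{nuK}
2\nu\cdot KL_1=(x_2-x_3)\,bc,\qquad 2\nu\cdot KL_3=-2\nu\cdot KL_2=x_1\,bc .
\end{equation}
Since $K$ anticommutes with $A$ and $B$, \eqref{image} shows that $\rho(\sigma)M\subset wKM$. The last term of \eqref{full} is a power series and $a$ is prime to $bcW$, so this term is divisible by $bcW$. By \eqref{PP}, $\sigma\II_k$ is divisible by $cW$.

It follows that $\sigma I^\mm(i,j,0)=0$, and that $\sigma\II\equiv\sigma\II_k$ modulo $(b,c)^3$. Hence the integrals with $l=0$, and the reducible ones with $j+l\le2$, have closed forms. This covers (i)--(iii).

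Since $[\uu,\uu]$ begins in weight four, the reducible integral $I^\mm(0,1,2)$ has a closed form. For $I^\mm(1,1,2)$ it remains to apply a generator $\sigma$ of $\uu_4$, which we normalize by $\rho(\sigma)=wK$. Then $E(\sigma)=4wP_0$, and $\sigma\II_4=-cw$ by \eqref{lamnu}. The part of $m$ with coefficients in $\HH_1$ is
\[
(ae_{-1}-ce_0)\log^\mm2=-2(L_1+L_2)\log^\mm2 .
\]
So \eqref{full} and \eqref{nuK} give $\sigma\II_5=-c(b+c)w\log^\mm2$, in which $abc^2$ does not occur. This covers (iv).

Finally, let $n\ge6$ be even and $l=j+1\ge2$, so that $i$ is even. We show that there is no closed form. The period map is injective on $\HH_2=\Q\,\zeta^\mm(2)\oplus\Q(\log^\mm2)^2$, by the Gelfond--Schneider theorem. Modulo $\log^22$, the integrals of $\omega_1\omega_0$, $\omega_{-1}\omega_0$ and $\omega_1\omega_{-1}$ are $-\zeta(2)$, $\zeta(2)/2$ and $-\zeta(2)/2$. Hence, modulo $\log^\mm2$, the weight two part of $dZ$ is
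\[
\zeta^\mm(2)\,d\Bigl(-[e_1,e_0]+\tfrac12[e_{-1},e_0]-\tfrac12[e_1,e_{-1}]\Bigr)=\zeta^\mm(2)\,(3L_1-L_3).
\]
Let $u=u_{i/2,\,2j-2}$ if $i\ge2$, and $u=u_{1,\,2j-4}$ if $i=0$. Then $u\in wR_{n-6}$, and by \eqref{image} there is $\sigma\in[\uu,\uu]_{n-2}$ with $\rho(\sigma)=uK$. By \eqref{full} and \eqref{nuK},
\[
\sigma\II_n\equiv\tfrac12\,\zeta^\mm(2)\,bc\,(3a+b+c)\,u\pmod{\log^\mm2}.
\]
The coefficient of $a^i$ in $(3a+b+c)u$ is a nonzero multiple of $(b-c)(b+c)^{2j-2}$, which contains $b^{j-1}c^j$ by \eqref{binom}. Thus $\sigma I^\mm(i,j,j+1)\ne0$. \qed

\section{Nielsen polylogarithms and multiple $T$-values}\label{sec-special}

Two well-known families arise by restricting $\II$ to a plane. The first consists of the values of the Nielsen polylogarithms at $-1$,
\[
S^\mm_{m,p}(-1)=\frac{(-1)^{m+p-1}}{(m-1)!\,p!}\,I^\mm(m-1,0,p)\qquad(m,p\ge1).
\]

\begin{cor}
The values $S^\mm_{m,p}(-1)$ with $m+p=n$ span a subspace of dimension $\lfloor(n-1)/2\rfloor$ in $\LL_n$. Such a value has a closed form if and only if $p=1$, or $p=2$ and $n$ is odd.
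\end{cor}

\begin{proof}
At $b=0$ we have $W=-c(2a+c)$, and $R$ becomes $R^\circ=\Q[c^2,(2a+c)^2]$. So $\PP_n$ becomes $c^2(2a+c)R^\circ_{n-4}$ for even $n$ and $c^3(2a+c)R^\circ_{n-5}$ for odd $n$. These spaces have dimensions $(n-2)/2$ and $(n-3)/2$. By Theorem~\ref{Th-lin}, they give the dimension of the span modulo reducible elements. For odd $n$ the span also contains $\zeta^\mm(n)$, from $p=1$. The last assertion is the case $j=0$ of Theorem~\ref{Th-closed}.
\end{proof}

The second family consists of the multiple $T$-values of height one. Following their iterated integral expression in \cite[Theorem~2.1]{KT}, we put
\[
T^\mm(\underbrace{1,\ldots,1}_{r-1},m+1)=I^\mm\bigl((\omega_{-1}-\omega_1)^r\omega_0^m\bigr)\qquad(r,m\ge1).
\]

\begin{cor}
The motivic multiple $T$-values of height one and weight $n$ span a subspace of dimension $\lfloor(n+1)/4\rfloor$ in $\LL_n$.
\end{cor}

\begin{proof}
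The shuffle product formula and $I^\mm(\omega_0)=0$ give
\[
\sum_{r,m\ge1}T^\mm(\underbrace{1,\ldots,1}_{r-1},m+1)X^{m-1}Y^r=\II(-X,-Y,Y).
\]
Under this substitution $W=4XY$, and $R$ becomes $R^\circ=\Q[X^2+Y^2,X^2Y^2]$. So $\PP_n$ becomes $XY^2R^\circ_{n-4}$ for even $n$ and $X^2Y^3(X+Y)R^\circ_{n-7}$ for odd $n$. The dimensions are $\lfloor n/4\rfloor$ and $\lfloor(n-3)/4\rfloor$. For odd $n$ we add one for $T^\mm(n)=(2-2^{1-n})\zeta^\mm(n)$.
\end{proof}

\section{The algebra $\BB$ in low weights}\label{sec-low}

We drop the superscript $\mm$, and write $\equiv$ for congruence modulo reducible elements. Up to weight three, the generators are $\log2$, $\zeta(2)$ and $\zeta(3)$.

The space $\PP_4$ is spanned by $cW=2abc-2ac^2+b^2c-c^3$. Hence $I(0,0,3)$ is a new generator, and
\[
I(1,1,1)\equiv I(0,2,1)\equiv-\tfrac13I(0,0,3),\qquad I(1,0,2)\equiv\tfrac23I(0,0,3).
\]
The space $\PP_5$ is spanned by $c(b+c)W$. The new generators are $\zeta(5)$ and $I(0,0,4)$, and
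\begin{gather*}
I(1,2,1)\equiv I(0,2,2)\equiv-\tfrac16I(0,0,4),\qquad I(1,0,3)\equiv\tfrac12I(0,0,4),\\
I(0,1,3)\equiv-I(0,3,1)\equiv\tfrac14I(0,0,4).
\end{gather*}
All the other integrals $I(i,j,l)$ of weights four and five have closed forms.

Put $Q=(a+b)^2+(a+c)^2$. A basis of $\PP_6$ is given by $c(b+c)^2W$ and $cQW$, and one of $\PP_7$ by $c(b+c)^3W$, $c(b+c)QW$ and $c(2a+3b+c)W^2$. The coefficients of $c^5,a^3c^2$ in the first basis form an invertible triangular matrix, and so do those of $c^6,a^3c^3,a^3bc^2$ in the second. We may therefore take as new generators
\[
I(0,0,5),\ I(3,0,2)\qquad\text{and}\qquad\zeta(7),\ I(0,0,6),\ I(3,0,3),\ I(3,1,2).
\]

By the table in \S\ref{sec-space}, $d_n=\dim\LL_n$ for $n\le7$. Thus every alternating multiple zeta value of weight at most seven is a polynomial in the generators listed in this section. In weight eight $d_8=4<5=\dim\LL_8$, so this is the first weight in which $\BB$ is smaller than $\HH$.

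\end{document}
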